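\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Discounted non-convex Hamilton--Jacobi equations]
{The selection problem for non-convex Hamilton--Jacobi equations:\\
nested convex layers and analytic Hamiltonians}
\author{Claude}
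\date{Autonomous unpublished manuscript}
\keywords{Non-convex Hamilton--Jacobi equations; Vanishing discount; Obstacle problems; o-minimality}
\subjclass[2020]{35B40, 35F21, 49L25, 03C64}

\begin{abstract}
We prove that the vanishing discount limit exists for two classes of non-convex Hamilton--Jacobi equations. The first consists of Hamiltonians, in any dimension, whose level sets near the ergodic constant are built from nested convex sets. It includes the double well $(|p+P|^2-1)^2-V(x)$, with an arbitrary continuous potential, at every energy above the minimal one. The second consists of all coercive, real-analytic or continuous subanalytic Hamiltonians on the circle. Examples show that the second result fails for smooth Hamiltonians on the circle and for analytic Hamiltonians on the two-torus. For the one-dimensional double well, convergence holds whenever the oscillation of $V$ differs from $1$, and it can fail when the oscillation equals $1$.
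\end{abstract}

\maketitle

\section{Introduction}

Write $\T^n=\R^n/\Z^n$, and let $H\in C(\T^n\times\R^n)$ be \emph{coercive}, meaning that $H(x,p)\to\infty$ as $|p|\to\infty$, uniformly in $x$. By \cite{LPV}, the \emph{ergodic problem}
\begin{equation}\label{e}
H(x,Du)=\ol H\qquad\text{in }\T^n \tag{E}
\end{equation}
is solvable in the viscosity sense for exactly one constant $\ol H$. We normalize the \emph{discounted problem} as
\begin{equation}\label{de}
\ep u^\ep+H(x,Du^\ep)=\ol H\qquad\text{in }\T^n. \tag{${\rm D}_\ep$}
\end{equation}
The functions $u^\ep$ are uniformly bounded and equi-Lipschitz, and their limit points as $\ep\to0$ solve \eqref{e}. Since \eqref{e} has many solutions, there may be several limit points. The \emph{selection problem} asks whether there is only one.

For convex $H$, the answer is yes. This was proved by weak KAM theory in \cite{DFIZ}, by the adjoint method in \cite{MT}, and by duality in \cite{IMT}. Gomes, Mitake and Tran \cite{GMT} treated $f(x,\ep u^\ep)+h(x,Du^\ep)=0$ with $h$ convex. More general nonlinear discounts were studied in \cite{CCIZ,C,CFZZ} and, most recently, by Ni and Zavidovique \cite{NZ}, who allow discounts of any positive order. The equations in these papers are all convex in the gradient.

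Much less is known without convexity. Ziliotto \cite{Z} found a continuous, non-smooth Hamiltonian on the circle for which $u^\ep$ diverges. To our knowledge, the available positive results are those of \cite{GMT}. Apart from one explicit example, they are obtained by reduction to a single convex or concave equation. They cover Hamiltonians for which $e^{\lam H}$ is convex, and one-dimensional Hamiltonians $F(p)-V(x)$ in which the oscillation of $V$ is smaller than the depth of the wells of $F$. The model case is the double well. Higher dimensions and large oscillations were left open in \cite[Remarks 3 and 4]{GMT}.

In this paper, we prove convergence without such a reduction. The idea is to start from subsolutions that exist along \emph{one} sequence $\ep_j\to0$, and to produce nearby subsolutions for \emph{all} small $\ep$. The results are stated in Section \ref{sec:results}. The main one, Theorem \ref{thm:main}, replaces the convex Hamiltonian of \cite[Theorem 2.1]{GMT} by any finite number of nested, alternately quasi-convex and quasi-concave pieces. It is proved in Section \ref{sec:general}. Section \ref{sec:quasi} identifies the limit for quasi-convex Hamiltonians of class $C^1$. Section \ref{sec:dw} deals with multi-well Hamiltonians in any dimension. In Section \ref{sec:1d}, we remove every convexity assumption for subanalytic equations on the circle. Section \ref{sec:ex} contains the counterexamples.

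Several ingredients come from earlier work. Nested min-max decompositions were used to compute effective Hamiltonians in \cite{QTY,Gao}. Convex combinations of subsolutions are a classical tool in comparison proofs. A localization to the set where two solutions of \eqref{e} differ appears, along calibrated curves, in \cite{NZ}, where a related argument is attributed to Fathi and Iturriaga. Tame geometry was used to rule out oscillations of discounted values in finite-state games in \cite{BK,BGV}. Finally, our one-dimensional example is based on two sites whose relative influence oscillates with the scale, as are the examples in \cite{Z,MNT}.

\section{Assumptions and main results}\label{sec:results}

We work with the generalized discounted problem
\begin{equation}\label{gee}
G(x,Du^\ep,\ep u^\ep)=0\qquad\text{in }\T^n \tag{${\rm GE}_\ep$}
\end{equation}
and its limit
\begin{equation}\label{ge}
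G(x,Du,0)=0\qquad\text{in }\T^n. \tag{GE}
\end{equation}
Our standing assumptions are the following.
\begin{itemize}
\item[(A1)] $G\in C(\T^n\times\R^n\times\R)$ is strictly increasing in its last variable $r$, and $G(\cdot,\cdot,r)$ is coercive for each $r$.
\item[(A2)] \eqref{ge} has a viscosity solution.
\end{itemize}
Both hold for $G=r+H-\ol H$, which gives \eqref{de}.

For a function $K(x,p,r)$, set $Z_K(x,r)=\{p:K(x,p,r)\le0\}$. We call $K$ a \emph{layer} if it satisfies (A1), the sets $Z_K(x,r)$ are convex (possibly empty), and the following holds.
\begin{itemize}
\item[(L)] Given $R,\eta>0$, for every sufficiently small $\del>0$ there are $t_\ep\in[0,1]$, with $t_\ep\to0$ as $\ep\to0$, such that for all small $\ep>0$,
\[
(1-t_\ep)Z_K(x,0)+t_\ep Z_K(x,\del s)\subset Z_K(x,\ep(s-\eta))
\quad(x\in\T^n,\ |s|\le R).
\]
\end{itemize}
Concrete layers are listed in Remark \ref{rem:layers} and Theorem \ref{thm:quasi}. In place of convexity, we assume:
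\begin{itemize}
\item[(A3)] There are functions $K_1,\dots,K_N$ such that each $K_i(x,p,(-1)^{i-1}r)$ is a layer and, for all $x$ and all $r$ in a neighborhood of $0$,
\[
Z_{K_N}(x,r)\subset\dots\subset Z_{K_1}(x,r)
\quad\text{and}\quad \sgn G(x,\cdot,r)=\sgn M_1(x,\cdot,r).
\]
Here, $M_N=K_N$ and $M_i=\max\{K_i,-M_{i+1}\}$ for $i<N$.
\end{itemize}
Thus, $\{p:G\le0\}$ is a convex set if $N=1$, a convex set with a hole if $N=2$, and a union of nested shells in general.

\begin{thm}\label{thm:main}
Under {\rm(A1)--(A3)}, the solution $u^\ep$ of \eqref{gee} converges uniformly, as $\ep\to0$, to a solution $u^0$ of \eqref{ge}.
\end{thm}

\begin{rem}\label{rem:layers}
Call $f\in C(\T^n\times\R)$ a \emph{discount} if it is strictly increasing in $r$ and
\[
f(x,r)=b(x)\sgn(r)|r|^\gam+o(|r|^\gam)\quad\text{as }r\to0,\text{ uniformly in }x,
\]
for some $\gam>0$ and some positive $b\in C(\T^n)$. By Lemma \ref{lem:layers}, $f(x,r)+h(x,p)$ is a layer whenever $f$ is a discount and $h$ is continuous, coercive and convex in $p$. So the case $N=1$ already contains the convergence statements of \cite[Theorems 2.1 and 2.2]{GMT} for coercive Hamiltonians and, on the torus, that of \cite[Corollary 1.2]{NZ}. We do not treat the discounts of \cite{CFZZ,NZ} that are nondegenerate only on average.
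\end{rem}

For $N=1$ and $G$ of class $C^1$, we also identify the limit. Let $\Sigma$ be the compact set $\{(x,p):G(x,p,0)=0\}$, and consider the following condition.
\begin{itemize}
\item[(A4)] $G\in C^1$, $G_r>0$, the sets $Z_G(x,r)$ are convex, and there is a modulus $\omega$ such that
\[
D_pG(x,p,0)\cdot(q-p)+rG_r(x,p,0)\le|r|\,\omega(|r|)
\]
for $(x,p)\in\Sigma$, small $|r|$, and $q\in Z_G(x,r)$.
\end{itemize}
Let $\cM$ be the set of probability measures $\mu$ on $\Sigma$ such that
\begin{equation}\label{mather}
\int_\Sigma D_pG(x,p,0)\cdot(D\varphi(x)+\beta p)\,d\mu=0
\quad\text{for all }\varphi\in C^1(\T^n),\ \beta\in\R.
\end{equation}
On $\Sigma$, these are the identities of \cite[Proposition 3.3]{GMT} for Mather measures.

\begin{thm}\label{thm:quasi}
Under {\rm(A1)}, {\rm(A2)} and {\rm(A4)}, $G$ is a layer, and $u^0$ is the largest subsolution $w$ of \eqref{ge} such that
\begin{equation}\label{constraint}
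\int_\Sigma G_r(x,p,0)w(x)\,d\mu\le0\qquad\text{for all }\mu\in\cM.
\end{equation}
Condition {\rm(A4)} holds in each of the following cases.
\begin{itemize}
\item[(i)] $G=f(x,r)+h(x,p)$, where $f,h\in C^1$, $f_r>0$, and $h$ is convex in $p$.
\item[(ii)] $G=r+H-\ol H$, where $H\in C^1$ is quasi-convex in $p$; $H(x,\cdot)<\ol H$ on the open segment between any two distinct points of $\{H(x,\cdot)\le\ol H\}$; and $H$ is convex in $p$ near each point of $\Sigma$, if any, at which $D_pH=0$.
\end{itemize}
\end{thm}

Case (i) is the setting of \cite[Theorem 2.1]{GMT}. Case (ii) needs no curvature bound on the level sets and no transformation that makes $H$ convex.

The next two theorems use several layers.

\begin{thm}\label{thm:multi}
Let $n\ge1$ and $H(x,p)=\Phi(h(x,p))-V(x)$. Here, $V$ is continuous, $h$ is continuous, coercive and convex in $p$, and $\Phi\in C^1(\R)$ satisfies $\Phi(s)\to\infty$ as $s\to\infty$ and $|\Phi(s)|\to\infty$ as $s\to-\infty$. If $[\ol H+\min V,\ol H+\max V]$ contains no critical value of $\Phi$, then the solution of \eqref{de} converges uniformly as $\ep\to0$.
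\end{thm}

Now consider the double well
\begin{equation}\label{dw}
H(x,p)=(|p+P|^2-1)^2-V(x),\qquad V\in C(\T^n),\quad\min V=0.
\end{equation}
Its ergodic constant $\ol H(P)$ is nonnegative. If $n=1$ and $V\le1$, set
\[
P_*=\int_0^1\Big(1-\sqrt{V(x)}\Big)^{1/2}dx.
\]

\begin{thm}\label{thm:dw}
For the Hamiltonian \eqref{dw}, the solution of \eqref{de} converges uniformly as $\ep\to0$ in the following cases:
\begin{itemize}
\item[(i)] $n\ge1$ and $\ol H(P)>0$;
\item[(ii)] $n=1$, unless both $\max V=1$ and $|P|=P_*$.
\end{itemize}
\end{thm}

The case $n=1$, $\max V<1$ is \cite[Theorem 2.3]{GMT}.

On the circle, regularity can replace (A3) altogether. We call $G$ \emph{subanalytic} if its graph over each compact box of $\R^3$ is a subanalytic set. Examples are real-analytic functions, continuous piecewise polynomial functions with finitely many semialgebraic pieces in each box, and their finite maxima and minima.

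\begin{thm}\label{thm:1d}
Let $n=1$. If $G$ is subanalytic and satisfies {\rm(A1)} and {\rm(A2)}, then the solution of \eqref{gee} converges uniformly as $\ep\to0$. In particular, the solution of \eqref{de} converges for every coercive, real-analytic $H$ on $\T\times\R$.
\end{thm}

Our last theorem shows that the exception in Theorem \ref{thm:dw}(ii) is needed, and that the last hypothesis in Theorem \ref{thm:quasi}(ii) cannot be dropped. It also shows that Theorem \ref{thm:1d} extends neither to smooth Hamiltonians nor to $n=2$.

\begin{thm}\label{thm:counter}
In each of the following classes, there is a coercive Hamiltonian for which the solution of \eqref{de} has no limit as $\ep\to0$:
\begin{itemize}
\item[(i)] $n=1$ and $H$ is given by \eqref{dw}, with $V\in C^\infty(\T)$ and $\max V=1$;
\item[(ii)] $n=1$ and $H=F(p+P)-V(x)$, with $V\in C^\infty(\T)$ and $F$ an even polynomial that is strictly increasing on $[0,\infty)$;
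\item[(iii)] $n=2$ and $H$ is a polynomial in $p$ whose coefficients are trigonometric polynomials in $x$.
\end{itemize}
\end{thm}

\begin{rem}
For $F(p)-V(x)$ with large oscillation, Theorem \ref{thm:1d} settles the question of convergence for analytic data, and Theorem \ref{thm:dw} settles it for the double well with continuous $V$. We do not decide the case $n\ge2$, $\ol H(P)=0$ of \eqref{dw}. We give a formula for the limit only in Theorem \ref{thm:quasi}.
\end{rem}

\section{The discounted approximation for nested layers}\label{sec:general}

\subsection{Preliminaries and a comparison property}

We write $\|\cdot\|$ for the sup norm and $a_\pm=\max\{\pm a,0\}$. A maximum of nonnegative numbers over the empty set is $0$. Let $J(x,p,r)$ be continuous and strictly increasing in $r$. An \emph{$\ep$-subsolution} of $J$ is a viscosity subsolution of $J(x,Dy,\ep y)=0$, and likewise for supersolutions. Besides stability and Perron's method \cite{CIL}, we use three standard facts.
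\begin{itemize}
\item[(F1)] Let $U$ be an open subset of $\T^n$ or a bounded open interval, and let $\ep>0$. Let $u$ and $-v$ be bounded and upper semicontinuous on $\ol U$, one of them being Lipschitz. If $u$ is an $\ep$-subsolution and $v$ an $\ep$-supersolution of $J$ in $U$, then $\max_{\ol U}(u-v)_+\le\max_{\partial U}(u-v)_+$. No coercivity is needed, since the Lipschitz bound controls the gradients when variables are doubled.
\item[(F2)] If the sets $Z_J(x,r)$ are convex, a Lipschitz function is a viscosity subsolution if and only if it is a subsolution almost everywhere. The same holds for supersolutions if the sets $\{p:J\ge0\}$ are convex.
\item[(F3)] A bounded lower semicontinuous function on $\T^n$ whose subdifferentials all have length at most $L$ is $L$-Lipschitz.
\end{itemize}

Assume (A1) and (A2), and let $w$ solve \eqref{ge}. Then $w-\|w\|$ and $w+\|w\|$ are a subsolution and a supersolution of \eqref{gee}. Hence, \eqref{gee} has a unique solution $u^\ep$, and $\{u^\ep\}_{\ep\le1}$ is bounded and equi-Lipschitz. Its limit points solve \eqref{ge}. To prove convergence, it suffices to show that $u\le v$ for any two limit points $u$ and $v$. For the induction on $N$, we need a local form of this inequality.

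We say that $J$ has \emph{property} (P) if the following holds. Let $U\subset\T^n$ be open, and let $\ep_j\to0$ and $\lam_k\to0$ be any two positive sequences. Let $u_j\to u$ and $v_k\to v$ be equi-Lipschitz, uniformly convergent sequences on $\T^n$. Suppose that, in $U$, $u_j$ is an $\ep_j$-subsolution and $v_k$ is a $\lam_k$-supersolution of $J$. Then
\begin{equation}\label{P}
u-v\le m_0:=\max_{\T^n\setminus U}(u-v)_+\qquad\text{in }\T^n.
\end{equation}
Replacing $(u_j,v_k)$ by $(-v_k,-u_j)$ shows that
\begin{equation}\label{dual}
J\text{ has (P)}\quad\Longleftrightarrow\quad -J(x,-p,-r)\text{ has (P)}.
\end{equation}

\begin{lem}\label{lem:layers}
If $h$ is continuous, coercive and convex in $p$, then $r+h(x,p)$ is a layer. If $K$ is a layer and $f$ is a discount, then $K(x,p,f(x,r))$ is a layer.
\end{lem}

\begin{proof}
Only (L) needs checking. For the first claim, take $t_\ep=\ep/\del$ and use convexity.

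For the second, put $g(x,s)=b(x)\sgn(s)|s|^\gam$. Given $R$ and $\eta$, choose $\eta'>0$ with $g(x,s)-g(x,s-\eta)\ge3\eta'$ for all $x$ and $|s|\le R$. Let $\sigma=g(x,s)-\eta'$, which is bounded. For small $\del$ and $\ep$,
\[
f(x,\del s)\ge\del^\gam\sigma,\qquad f(x,\ep(s-\eta))\le\ep^\gam(\sigma-\eta').
\]
Since $Z_K(x,r)$ shrinks as $r$ grows, the claim follows from (L) for $K$, applied with $\del^\gam,\ep^\gam,\sigma,\eta'$ in place of $\del,\ep,s,\eta$.
\end{proof}

\subsection{Key lemmas}

The first lemma transfers subsolutions of a layer from one sequence of discount factors to another.

\begin{lem}\label{lem:key1}
Let $K$ be a layer, $U\subset\T^n$ an open set, $\eta>0$, and $\ep_j,\lam_k\to0^+$. Let $u_j$ be equi-Lipschitz functions on $\T^n$ that converge uniformly to $u$ and are $\ep_j$-subsolutions of $K$ in $U$. Then there are equi-Lipschitz functions $z_k$ on $\T^n$ that converge uniformly to $u-2\eta$ and, for large $k$, are $\lam_k$-subsolutions of $K$ in $U$. In particular, $K$ has property {\rm(P)}.
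\end{lem}

\begin{proof}
Let $R=\sup_j\|u_j\|$. Fix $j$ so large that $\|u_j-u\|\le\eta$ and that (L) applies with $\del=\ep_j$. With the corresponding numbers $t_\ep$, set
\[
z_k=(1-t_{\lam_k})u+t_{\lam_k}u_j-2\eta.
\]
Then $z_k\to u-2\eta$ and $z_k\le u_j-\eta$. Almost everywhere in $U$, we have $Du_j\in Z_K(x,\ep_ju_j)$ and, by stability, $Du\in Z_K(x,0)$. For large $k$, (L) gives
\[
Dz_k\in Z_K(x,\lam_k(u_j-\eta))\subset Z_K(x,\lam_kz_k)\quad\text{a.e. in }U.
\]
By (F2), $z_k$ is a $\lam_k$-subsolution. To obtain \eqref{P}, compare $z_k$ with $v_k$ by (F1), and let $k\to\infty$ and then $\eta\to0$.
\end{proof}

If the sublevel set has a hole, the gradient of the convex combination $z_k$ may fall into it. We correct this by solving an obstacle problem. The nesting ensures that the correction respects the outer constraint.

\begin{lem}\label{lem:key2}
Let $K$ be a layer. Let $J$ be continuous and strictly increasing in $r$, with $-J(\cdot,\cdot,r)$ coercive for each $r$. Suppose that $J$ has property {\rm(P)} and that, for all $x,p$ and all small $|r|$,
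\begin{equation}\label{nest}
J(x,p,r)\ge0\ \text{ and }\ Z_K(x,r)\ne\emptyset\quad\Longrightarrow\quad K(x,p,r)\le0.
\end{equation}
Then $\max\{K,J\}$ has property {\rm(P)}.
\end{lem}

\begin{proof}
Let $U,\ep_j,\lam_k,u_j,v_k$ be as in the definition of (P) for $\max\{K,J\}$. Then $u_j$ is an $\ep_j$-subsolution of both $K$ and $J$ in $U$. Fix $\eta>0$ and take $z_k$ from Lemma \ref{lem:key1}. Choose $L>0$ such that every $z_k$ is $L$-Lipschitz and $J(x,p,r)<0$ for $|p|>L$ and $r\le1$. Choose $C$ with $u-C\le\min\{0,z_k\}$ for all $k$. Throughout, $k$ is large; in particular, $\lam_kz_k\le1$.

\smallskip
\noindent{\bf Step 1.} We construct an $L$-Lipschitz function $y_k$ on $\T^n$, with $u-C\le y_k\le z_k$, such that
\begin{equation}\label{obstacle}
\max\{J(x,Dy_k,\lam_ky_k),\,y_k-z_k\}=0\ \text{ in }U,\qquad y_k=z_k\ \text{ off }U.
\end{equation}
By stability, $J(x,Du,0)\le0$ in $U$, so $u-C$ is a $\lam_k$-subsolution of $J$ in $U$. Let $d$ be the distance on $\T^n$. For $\xi\notin U$, the cone $z_k(\xi)-2L\,d(\cdot,\xi)$ is also such a subsolution, because its superdifferentials at points of $U$ have length $2L$. Let $\ell_k$ be the supremum of $u-C$ and of all these cones. It is a Lipschitz subsolution of \eqref{obstacle}, with $\ell_k\le z_k$ and $\ell_k=z_k$ off $U$. The function $z_k$ is a supersolution.

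Perron's method gives a function $y_k$ between $\ell_k$ and $z_k$ whose upper and lower semicontinuous envelopes, $\ol y$ and $\ul y$, are a subsolution and a supersolution in $U$. Let $p\in D^-\ul y(x)$. If $\ul y(x)<z_k(x)$, then $x\in U$ and $J(x,p,\lam_k\ul y(x))\ge0$, so $|p|\le L$. If $\ul y(x)=z_k(x)$, then $p\in D^-z_k(x)$, and again $|p|\le L$. By (F3), $\ul y$ is $L$-Lipschitz. Outside the open set $\{\ul y<z_k\}$, we have $\ol y=\ul y$. Applying (F1) to $J$ in this set, we get $\ol y=\ul y$ everywhere.

\smallskip
\noindent{\bf Step 2.} We claim that $y_k$ is a $\lam_k$-subsolution of $K$ in $U$. Almost everywhere in $U$,
\[
Dz_k\in Z_K(x,\lam_kz_k)\subset Z_K(x,\lam_ky_k),
\]
so the last set is nonempty. On $\{y_k=z_k\}$, we have $Dy_k=Dz_k$ a.e. On $\{y_k<z_k\}$, we have $J(x,Dy_k,\lam_ky_k)\ge0$ a.e., and \eqref{nest} applies. In both cases, $Dy_k\in Z_K(x,\lam_ky_k)$, and (F2) proves the claim.

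Thus, $y_k$ is a $\lam_k$-subsolution of $\max\{K,J\}$ in $U$. Along a subsequence, $y_k\to y$ uniformly, and $y=u-2\eta$ off $U$. Comparing $y_k$ with $v_k$ by (F1), we obtain $y-v\le m_0$ in $\T^n$.

\smallskip
\noindent{\bf Step 3.} Let $U'=\{y<u-3\eta\}\subset U$. For large $k$, we have $y_k<z_k$ in $U'$, so $y_k$ is a $\lam_k$-supersolution of $J$ there. Property (P) for $J$, applied in $U'$ to $u_j$ and $y_k$, gives $u-y\le3\eta$ in $\T^n$. Hence, $u-v\le m_0+3\eta$, and we let $\eta\to0$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
We show by induction on $N$ that $M_1$ has property (P). For $N=1$, this is Lemma \ref{lem:key1}. Let $N\ge2$. The functions $K_{i+1}(x,-p,-r)$, $1\le i<N$, satisfy the layer and nesting conditions of (A3), and the function built from them is $M_2(x,-p,-r)$. By the induction hypothesis and \eqref{dual}, $J=-M_2$ has property (P). Since $M_2\ge K_2$, the function $-J$ is coercive. Moreover, for small $|r|$, $J\ge0$ implies $K_2\le0$ and hence $K_1\le0$. By Lemma \ref{lem:key2}, $M_1=\max\{K_1,J\}$ has property (P).

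Since $\ep u^\ep\to0$ and $G$ has the sign of $M_1$ for small $|r|$, we have $M_1(x,Du^\ep,\ep u^\ep)=0$ in the viscosity sense for small $\ep$. Property (P) with $U=\T^n$ gives $u\le v$ for any two limit points.
\end{proof}

\section{Quasi-convex Hamiltonians of class $C^1$}\label{sec:quasi}

In this section, the derivatives of $G$ are evaluated at $(x,p,0)$.

\begin{lem}\label{lem:compact}
Let $G\in C^1$, and let $A$ be a compact set of points $(x,p,\xi,\sigma)$ with $G(x,p,0)\le0$. Suppose that $D_pG\cdot\xi+G_r\sigma<0$ at the points of $A$ with $(x,p)\in\Sigma$. Then $G(x,p+t\xi,t\sigma)\le0$ on $A$ for all small $t>0$.
\end{lem}

\begin{proof}
Otherwise, $G(x_k,p_k+t_k\xi_k,t_k\sigma_k)>0\ge G(x_k,p_k,0)$ along a convergent sequence in $A$, with $t_k\to0^+$. The limit satisfies $(x,p)\in\Sigma$. Dividing the difference by $t_k$, we get $D_pG\cdot\xi+G_r\sigma\ge0$ there, a contradiction.
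\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:quasi}}]
\noindent{\bf Step 1.} We verify (L). Let $A$ consist of the points $(x,p,q-p,\del(s-\eta))$ with $p\in Z_G(x,0)$, $q\in Z_G(x,\del s)$ and $|s|\le R$. If $(x,p)\in\Sigma$ and $\del$ is small, (A4) gives
\[
D_pG\cdot(q-p)+\del(s-\eta)G_r\le\del R\,\omega(\del R)-\del\eta\min_\Sigma G_r<0.
\]
Lemma \ref{lem:compact} yields (L) with $t_\ep=\ep/\del$. By Theorem \ref{thm:main}, $u^\ep\to u^0$.

\smallskip
\noindent{\bf Step 2.} We show that $u^0$ satisfies \eqref{constraint}. Fix $\ep$ and put $r(x)=\ep u^\ep(x)-\ep^2$. By uniform continuity and strict monotonicity, $Du^\ep(y)\in Z_G(x,r(x))$ for a.e.\ $y$ in a ball around $x$ whose radius does not depend on $x$. This set is closed and convex, so a mollification $\varphi$ of $u^\ep$ satisfies $D\varphi(x)\in Z_G(x,r(x))$ for all $x$. Use (A4) with $q=D\varphi(x)$ and integrate against $\mu\in\cM$. By \eqref{mather}, $\int G_r\,r(x)\,d\mu\le o(\ep)$. Divide by $\ep$ and let $\ep\to0$.

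\smallskip
\noindent{\bf Step 3.} Let $w$ be a subsolution of \eqref{ge} satisfying \eqref{constraint}, and let $\eta>0$. We argue by duality, in the spirit of \cite{IMT}. The functions
\[
G_r\,(w-\eta)+D_pG\cdot(D\varphi+\beta p),\qquad\varphi\in C^1(\T^n),\ \beta\in\R,
\]
form an affine subspace of $C(\Sigma)$. One of them is negative on all of $\Sigma$. If not, the Hahn--Banach theorem gives a probability measure $\mu$ against which all of them have nonnegative integral. Then $\mu\in\cM$ and $\int G_rw\,d\mu\ge\eta\int G_r\,d\mu>0$, contrary to \eqref{constraint}.

For such $\varphi$ and $\beta$, apply Lemma \ref{lem:compact} to the points $(x,p,D\varphi(x)+\beta p,w(x)-\eta)$ with $p\in Z_G(x,0)$. For small $\ep$, the function $w_\ep=w+\ep(\varphi+\beta w)$ satisfies $G(x,Dw_\ep,\ep(w-\eta))\le0$ a.e. By (F2), $w_\ep-2\eta$ is a subsolution of \eqref{gee} for small $\ep$. Hence, $u^0\ge w-2\eta$ for every $\eta>0$.

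\smallskip
\noindent{\bf Step 4.} It remains to check (A4). In case (i),
\[
D_ph(x,p)\cdot(q-p)\le h(x,q)-h(x,p)\le f(x,0)-f(x,r)=-rf_r(x,0)+o(|r|).
\]
In case (ii), we may assume that $\ol H=0$. Quasi-convexity gives
\begin{equation}\label{support}
D_pH(x,p)\cdot(q-p)\le0\qquad\text{if }H(x,q)\le0=H(x,p).
\end{equation}
If (A4) fails, there are $\eta>0$, $(x_k,p_k)\in\Sigma$, $r_k\to0$ and $q_k$ with $H(x_k,q_k)\le-r_k$ such that
\begin{equation}\label{fail}
\nu_k\cdot(q_k-p_k)+r_k>\eta|r_k|,\qquad\text{where }\nu_k=D_pH(x_k,p_k).
\end{equation}
By \eqref{support}, $r_k\ne0$. We may assume that $(x_k,p_k,q_k,\nu_k)\to(x,p,q,\nu)$. Then $H(x,q)\le0$ and $\nu\cdot(q-p)\ge0$.

Suppose that $q\ne p$, so that $H(x,\cdot)<0$ on the open segment from $p$ to $q$. If $\nu\ne0$, then \eqref{support}, applied in a neighborhood of the midpoint, gives $\nu\cdot(q-p)<0$. If $\nu=0$, local convexity makes $p$ a local minimum of $H(x,\cdot)$. Both conclusions are impossible, so $q=p$.

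If $\nu=0$, local convexity now gives $\nu_k\cdot(q_k-p_k)\le-r_k$ for large $k$, contrary to \eqref{fail}. If $\nu\ne0$, set $q_k'=q_k+(r_k-\eta|r_k|)\nu_k/|\nu_k|^2$. Then $H(x_k,q_k')\le-\eta|r_k|+o(|r_k|)\le0$ for large $k$, and \eqref{support} for $q_k'$ contradicts \eqref{fail}.
\end{proof}

\section{Non-convex, multi-well Hamiltonians}\label{sec:dw}

\begin{proof}[Proof of Theorem {\rm\ref{thm:multi}}]
Since $\Phi$ is proper, its set of critical values is closed. Let $I$ be a compact interval, free of critical values, whose interior contains $[\ol H+\min V,\ol H+\max V]$. The set $\Phi^{-1}(I)$ is nonempty because \eqref{e} has a Lipschitz solution. It is a finite disjoint union of intervals, each mapped diffeomorphically onto $I$. Let $\rho_1>\dots>\rho_N$ be the inverse branches. Since $\Phi(s)\to\infty$ as $s\to\infty$, we have $(-1)^{i-1}\rho_i'>0$. Extend each $\rho_i$ to a $C^1$ function on $\R$ that is affine on each side of $I$, and set
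\[
K_i(x,p,r)=h(x,p)-\rho_i(\ol H+V(x)-r).
\]
By Lemma \ref{lem:layers}, $K_i(x,p,(-1)^{i-1}r)$ is a layer. For small $|r|$, the number $a=\ol H+V(x)-r$ lies in $I$, so the sets $Z_{K_i}(x,r)$ are nested. Regard $G=\Phi(h)-a$ and $M_1$ as functions of $h$. Both vanish exactly at $\rho_1(a),\dots,\rho_N(a)$, change sign at each of these points, and are positive for $h>\rho_1(a)$. Thus, (A3) holds and Theorem \ref{thm:main} applies.
\end{proof}

At the minimal energy of the double well, the two branches meet and Theorem \ref{thm:multi} does not apply. In one dimension, we can verify (P) for the inner branch directly.

\begin{prop}\label{prop:inner}
Let $n=1$ and $V$ be as in \eqref{dw}. Suppose that $\max V>1$, or that $\max V=1$ and $|P|\ne P_*$. Put $g(p)=|p+P|^2-1$. Then $J=r-g|g|-V$ has property {\rm(P)}.
\end{prop}

\begin{proof}
For $a\le1$, let $\varrho(a)=(1-\sgn(a)\sqrt{|a|})^{1/2}$. Then $J(x,p,r)\ge0$ if and only if
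\[
V(x)-r\le1\quad\text{and}\quad|p+P|\le\varrho(V(x)-r).
\]
Let $U,\ep_j,\lam_k,u_j,v_k$ be as in the definition of (P). Then $V-\lam_kv_k\le1$ on $\ol U$. Hence, on $\ol U$ we have $V\le1$, and $v\ge0$ wherever $V=1$. By stability, $|v'+P|\le\varrho(V)$ a.e.\ in $U$.

Fix $\eta>0$. Since $V<1$ on the compact set $\ol U\cap\{v+\eta\le0\}$, the function $\varrho_j=\varrho(V-\ep_j(v+\eta))$ is defined on $\ol U$ for large $j$. It tends uniformly to $\varrho(V)$. Let $q_j$ be the truncation of $v'+P$ to $[-\varrho_j,\varrho_j]$. Then $q_j\to v'+P$ in $L^\infty(U)$.

If $U\ne\T$, let $I$ be any component of $U$, lifted to a bounded interval of $\R$. If $U=\T$, let $I=\T$. In the latter case, $\max V=1$ and $|P|=|\int_\T(v'+P)|\le P_*$, so $|P|<P_*$. Since $\int q_j\to P$ and $\int\varrho_j\to P_*$, we can then replace $q_j$ by $(1-\theta_j)q_j\pm\theta_j\varrho_j$, with $0\le\theta_j\to0$, so that $\int_\T q_j=P$.

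In both cases, $q_j-P$ has a primitive $W_j$ on $\ol I$ with $W_j\to v+2\eta$ uniformly. For large $j$, we have $W_j\ge v+\eta$, and so $J(x,W_j',\ep_jW_j)\ge0$ a.e.\ in $I$. By (F2), $W_j$ is an $\ep_j$-supersolution. Comparing it with $u_j$ and letting $j\to\infty$, we get $u-v-2\eta\le m_0$ in $I$. This proves \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:dw}}]
Part (i) is Theorem \ref{thm:multi} with $h=|p+P|^2$ and $\Phi(s)=(s-1)^2$, whose only critical value is $0$.

In (ii), we may therefore assume that $\ol H(P)=0$. If $\max V<1$, convergence for every $P$ is \cite[Theorem 2.3]{GMT}. Otherwise, let $g$ and $J$ be as in Proposition \ref{prop:inner}, and let $K=r+(g_+)^2-V$. Then $K$ is a layer and $r+H=\max\{K,J\}$. If $Z_K(x,r)\ne\emptyset$, then $r\le V(x)$. In that case, $J\ge0$ implies $g\le0$, and so $K=r-V\le0$. Thus, \eqref{nest} holds. By Lemma \ref{lem:key2}, $r+H$ has property (P), which gives convergence.
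\end{proof}

\section{One-dimensional, subanalytic Hamiltonians}\label{sec:1d}

We use the following results. ``Definable'' means first-order definable with real parameters.
\begin{itemize}
\item[(O1)] The structure $\R_{\rm an}$, whose definable sets are the globally subanalytic sets, and its expansion $\R_{\rm an,exp}$ by the exponential function are o-minimal \cite{DM}. That is, every definable subset of $\R$ is a finite union of points and intervals. In an o-minimal structure, any finitely many definable sets admit a common cylindrical cell decomposition, and bounded definable functions of one variable have one-sided limits \cite[Chapter 3]{D}.
\item[(O2)] Let $Y\subset\R^m\times\R^2$ be globally subanalytic with bounded fibers $Y_a$. Then the area of $Y_a$ is a polynomial in globally subanalytic functions of $a$ and their logarithms \cite{CLR}. In particular, it is definable in $\R_{\rm an,exp}$.
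\end{itemize}
We do not claim that $u^\ep$ is definable. Instead, we freeze the unknown in the last argument of $G$, and show that the existence of a subsolution near a given function is a definable condition on $\ep$.

Let $G$ be as in Theorem \ref{thm:1d}, let $u^{\ep_j}\to u$ with $\ep_j\to0$, and fix $\eta>0$. Choose $L$ with $Z_G(x,-1)\subset[-L,L]$ for all $x$, and $M\in\N$ with $L/M<\eta$. Let $\phi$ be the piecewise affine interpolant of $u$ at the points $i/M$. It is $L$-Lipschitz, and $\|\phi-u\|<\eta$. For small $\ep_0$, the set
\[
E=\{(\ep,x,p)\in(0,\ep_0)\times[0,1]\times\R:G(x,p,\ep(\phi(x)-\eta))\le0\}
\]
is definable in $\R_{\rm an}$, and its fibers $E_{\ep,x}$ are compact subsets of $[-L,L]$.

Take a cell decomposition compatible with $E$ and with the planes $x=i/M$. After decreasing $\ep_0$, we obtain definable \emph{nodes}
\[
0=\xi_0(\ep)<\xi_1(\ep)<\dots<\xi_m(\ep)=1,
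\]
which include the points $i/M$, such that
\[
E_{\ep,x}=\bigcup_{k=1}^{N_i}[\al_{ik}(\ep,x),\beta_{ik}(\ep,x)]\qquad\text{for }\xi_{i-1}(\ep)<x<\xi_i(\ep).
\]
Here, $m$ and $N_i$ do not depend on $\ep$, and the functions $\al_{ik}\le\beta_{ik}<\al_{i,k+1}$ are continuous and definable in $\R_{\rm an}$. We call $[\al_{ik},\beta_{ik}]$ the $k$th \emph{band}. We identify $\xi_m$ with $\xi_0$, and we often omit $\ep$.

For fixed $\ep$, a \emph{schedule} is a choice of points
\[
\xi_{i-1}=s_{i0}\le s_{i1}\le\dots\le s_{iN_i}=\xi_i,\qquad1\le i\le m.
\]
It assigns the $k$th band to the interval $(s_{i,k-1},s_{ik})$. A Lipschitz function $z$ on $\T$ \emph{follows} the schedule if $z'$ lies in the assigned band a.e. For $x\in\T$, let $I^-(x)$ and $I^+(x)$ be the limits of the assigned band from the left and from the right. They are compact intervals, and they lie in $E_{\ep,x}$ because $G$ is continuous. The schedule is \emph{admissible} if, at each node $x$,
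\begin{equation}\label{adm}
\max I^+(x)<p<\min I^-(x)\quad\Longrightarrow\quad p\in E_{\ep,x}.
\end{equation}

The next lemma rests on the intermediate value property of superdifferentials, which was used in \cite[Lemma 2.6]{ATY} and \cite{GMT}.

\begin{lem}\label{lem:schedule}
Fix $\ep\in(0,\ep_0)$. A Lipschitz function $z$ is a viscosity subsolution of
\begin{equation}\label{frozen}
G(x,z',\ep(\phi(x)-\eta))=0\quad\text{in }\T
\end{equation}
if and only if it follows an admissible schedule.
\end{lem}

\begin{proof}
Let $z$ be a subsolution. At each point of differentiability in $(\xi_{i-1},\xi_i)$, $z'$ lies in some band. We claim that the index of this band is nondecreasing. If not, there are $x_1<x_2$ and $k$ such that the continuous function $g=(\beta_{ik}+\al_{i,k+1})/2$ satisfies $z'(x_1)>g(x_1)$ and $z'(x_2)<g(x_2)$. Then $z-\int g$ attains its maximum over $[x_1,x_2]$ at an interior point $x$. So $g(x)\in D^+z(x)\subset E_{\ep,x}$, which is false. Therefore, $z$ follows a schedule. If $p$ is as on the left of \eqref{adm}, then $y\mapsto z(y)-py$ has a local maximum at $x$, so $p\in E_{\ep,x}$. Thus, the schedule is admissible.

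Conversely, let $z$ follow an admissible schedule, and let $p\in D^+z(x)$. One-sided difference quotients give $\min I^+(x)\le p\le\max I^-(x)$. Hence, either $p\in I^+(x)\cup I^-(x)\subset E_{\ep,x}$, or $\max I^+(x)<p<\min I^-(x)$. The second case occurs only at a node, because the index is nondecreasing between nodes. There, \eqref{adm} gives $p\in E_{\ep,x}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:1d}}]
Let $S$ be the set of $\ep\in(0,\ep_0)$ for which \eqref{frozen} has a Lipschitz subsolution $z$ with $|z-\phi|\le\eta$ at every node. For large $j$, we have $\|u^{\ep_j}-\phi\|\le\eta$. By the monotonicity of $G$, the choice $z=u^{\ep_j}$ shows that $\ep_j\in S$.

By Lemma \ref{lem:schedule}, $\ep\in S$ if and only if there are an admissible schedule and real numbers $z_0,\dots,z_m$ such that $z_m=z_0$, $|z_i-\phi(\xi_i)|\le\eta$, and
\[
\sum_{k=1}^{N_i}\int_{s_{i,k-1}}^{s_{ik}}\al_{ik}\,dx\ \le\ z_i-z_{i-1}\ \le\ \sum_{k=1}^{N_i}\int_{s_{i,k-1}}^{s_{ik}}\beta_{ik}\,dx,\qquad1\le i\le m.
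\]
Indeed, given such data, we obtain $z$ by setting $z(0)=z_0$ and $z'=(1-\theta_i)\al_{ik}+\theta_i\beta_{ik}$ on $(s_{i,k-1},s_{ik})$, for suitable $\theta_i\in[0,1]$.

These conditions involve a fixed finite number of real variables. Admissibility is definable in $\R_{\rm an}$. Each integral is a difference of two areas as in (O2), so it is a function of $(\ep,s_{i,k-1},s_{ik})$ definable in $\R_{\rm an,exp}$. Hence, $S$ is definable in $\R_{\rm an,exp}$. Since $S$ accumulates at $0$, (O1) shows that it contains an interval $(0,\ep_1)$.

Let $\ep<\ep_1$, and let $z$ be the corresponding subsolution. Both $z$ and $\phi$ are $L$-Lipschitz, so $\|z-\phi\|\le\eta+L/M\le2\eta$. Then $z-3\eta\le\phi-\eta$, and $z-3\eta$ is a subsolution of \eqref{gee}. By comparison,
\[
u^\ep\ge z-3\eta\ge u-6\eta\qquad\text{for all }\ep<\ep_1.
\]
Since $\eta$ is arbitrary, every limit point $v$ satisfies $v\ge u$. Since $u$ is an arbitrary limit point, $u^\ep$ converges.
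\end{proof}

\section{Examples: smooth and analytic Hamiltonians without a limit}\label{sec:ex}

\subsection{Smooth potentials in one dimension}

\begin{prop}\label{prop:smooth}
Let $F\in C(\R)$ be coercive and map an interval $[p_0,p_1]$ strictly increasingly onto $[0,1]$. Suppose that the inverse $\psi$ is of class $C^1$ on $(0,1)$, and that $\psi'(s)/(s(1-s))^{\al-1}$ lies between two positive constants for some $\al\in(0,1)$. Then there is $V\in C^\infty(\T)$ with range $[0,1]$ such that, for $P=\int_\T\psi(V)\,dx$ and $H=F(p+P)-V(x)$, the values $u^\ep(0)$ have no limit.
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[2,\infty)$. For $k\ge2$, put $\ell_k=1/k!$ and $a_k=e^{-k!}$. Define
\[
g_0(y)=\sum_{k\text{ even}}a_k\chi(|y|/\ell_k),\qquad g_1(y)=\sum_{k\text{ odd}}a_k\chi(|y|/\ell_k).
\]
These functions vanish only at $0$. They are smooth because $\sum_ka_k\ell_k^{-i}<\infty$ for every $i$. Choose an even function in $C^\infty(\T)$ that equals $g_0(x)$ near $0$, equals $1-g_1(x-\frac12)$ near $\frac12$, and takes values in $(0,1)$ at all other points. Let $V$ be its sum with a nonnegative, nonzero bump, compactly supported in $(0,\frac12)$ and small enough to preserve these three properties.

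The function $w(x)=\int_0^x(\psi(V)-P)\,dy$ is periodic and solves $H(x,w')=0$ classically. Thus, $\ol H=0$. Because of the bump, $w(\frac12)>0=w(0)$.

\smallskip
\noindent{\bf Step 2.} Fix $c\in(0,w(\frac12))$ and let $\phi=w-c$. Then $V$ is bounded away from $0$ on $\{\phi\ge0\}$, and away from $1$ on $\{\phi\le0\}$. For small $\ep$, we may therefore define
\[
A(\ep)=\int_\T\big(\psi(V+\ep\phi_-)-\psi(V)\big)\,dx,\qquad
B(\ep)=\int_\T\big(\psi(V)-\psi(V-\ep\phi_+)\big)\,dx.
\]
Suppose that $A(\ep)\ge B(\ep)$. Choose $\theta\in[0,1]$ with $A(\theta\ep)=B(\ep)$. Then
\[
z'=\psi(V-\ep\phi_++\theta\ep\phi_-)-P,\qquad z(0)=\phi(0),
\]
defines a periodic $C^1$ function with $H(x,z')\le-\ep\phi$ and $\|z-\phi\|=o(1)$. Hence, $z-\|z-\phi\|$ is a subsolution of \eqref{de}, and $u^\ep\ge\phi-o(1)$. If $A(\ep)\le B(\ep)$, we place the factor $\theta$ on $\phi_+$ instead. This gives a supersolution, and $u^\ep\le\phi+o(1)$.

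\smallskip
\noindent{\bf Step 3.} Let $k$ be large and even, and let $\ep=a_{k+2}$. For $|x|\le\ell_k$, we have $V\le2\ep$ and $\phi_-\ge c/2$. Therefore, $A(\ep)\ge C^{-1}\ell_k\ep^\al$. To bound $B$, we use the $\al$-H\"older continuity of $\psi$ where $|x-\frac12|\le2\ell_{k+1}$, and the inequality $1-V\ge a_{k+1}$ elsewhere. We get $B(\ep)\le C\ell_{k+1}\ep^\al+C\ep a_{k+1}^{\al-1}$. Thus,
\[
\frac{B(\ep)}{A(\ep)}\le\frac{C}{k+1}+C\,k!\Big(\frac{a_{k+2}}{a_{k+1}}\Big)^{1-\al}\longrightarrow0.
\]
For odd $k$, the points $0$ and $\frac12$ exchange roles, and $A(a_{k+2})/B(a_{k+2})\to0$. By Step 2,
\[
\liminf_{\ep\to0}u^\ep(0)\le-c\le\limsup_{\ep\to0}u^\ep(0).
\]
This holds for every $c\in(0,w(\frac12))$, so the limit does not exist.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:counter}(i)} and {\rm(ii)}]
For (i), apply Proposition \ref{prop:smooth} to $F(p)=(p^2-1)^2$ on $[-1,0]$. Here, $\psi(s)=-(1-\sqrt s)^{1/2}$, $\al=1/2$ and $P=-P_*$. For (ii), take $F(p)=\kappa\int_1^ps(s^2-1)^2(s^2-4)^2\,ds$, with $\kappa>0$ chosen so that $F(2)=1$. The proposition applies on $[1,2]$ with $\al=1/3$.
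\end{proof}

\subsection{An analytic Hamiltonian in two dimensions}

On $\T^2$, let
\[
w(x)=\cos2\pi x_1,\qquad a(x)=\sin^22\pi x_1+\sin^2\pi x_2.
\]
The function $a$ vanishes only at $(0,0)$ and $(\frac12,0)$. For $\theta\in\R$, put $e=(1,\theta)$ and
\[
H_\theta(x,p)=a(x)\,e\cdot\xi+(e\cdot\xi)^3+|\xi|^4,\qquad\text{where }\xi=p-Dw(x).
\]
This Hamiltonian is coercive, and $\ol H=0$ because $H_\theta(x,Dw)=0$. Let $u^\ep_\theta$ solve \eqref{de}. Let $\sigma(x,\cdot)$ be the inverse of $s\mapsto a(x)s+s^3$. The function $\sigma$ is continuous, and it is odd and increasing in its second variable. If $a(x)>0$, then $|\sigma(x,y)|\le|y|/a(x)$, and $\sigma(x,y)/y\to1/a(x)$ as $y\to0$.

\begin{lem}\label{lem:rational}
Let $\theta=l/m$ in lowest terms, with $m\ge1$. If $l$ is even, then $u^\ep_\theta(0)\to1$ as $\ep\to0$. If $l$ is odd, then $\limsup_{\ep\to0}u^\ep_\theta(0)\le0$.
\end{lem}

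\begin{proof}
Constants may depend on $\theta$. First, let $l$ be even, so that $m$ is odd. For $\ep\le1$, set $s(x)=\sigma(x,-\ep w(x))$ and $Q=a+s^2$. Then $\ep|w|=|s|Q\le Q^{3/2}$. Since $a+w^2\ge1$, it follows that $C^{-1}(a+\ep^{2/3})\le Q\le C$. By the implicit function theorem, $s$ is smooth and $(a+3s^2)Ds=-\ep Dw-sDa$. Using $|s|\le\ep/Q$ and $|Da|\le C\sqrt a$, we find
\begin{equation}\label{sbound}
|s|+|Ds|\le C\ep Q^{-3/2}\le C\ep\,(\sin^22\pi x_1+\ep^{2/3})^{-3/2}.
\end{equation}
The translation by $\frac m2e\equiv(\frac12,0)$ preserves $a$ and changes the sign of $w$, hence that of $s$. So $\int_0^ms(x+te)\,dt=0$ for all $x$. Integration by parts shows that
\[
z(x)=\frac1m\int_0^mt\,s(x+te)\,dt
\]
satisfies $e\cdot Dz=s$. By \eqref{sbound}, $|z|+|Dz|\le C\ep^{1/3}$. Therefore,
\[
\ep(w+z)+H_\theta(x,Dw+Dz)=\ep z+|Dz|^4=O(\ep^{4/3}).
\]
By comparison, $\|u^\ep_\theta-w\|\le C\ep^{1/3}$. This proves the first claim.

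Now let $l$ be odd. Dropping the term $|\xi|^4$ from the equation, we get
\[
e\cdot D(u^\ep_\theta-w)+\sigma(x,\ep u^\ep_\theta)\le0\quad\text{a.e.}
\]
We integrate over almost every closed line of direction $e$. By continuity, the result holds for every such line. In particular,
\begin{equation}\label{line}
\frac1\ep\int_0^m\sigma\big(te,\ep u^\ep_\theta(te)\big)\,dt\le0.
\end{equation}
Suppose that $u^{\ep_j}_\theta(0)\ge2c>0$ along a sequence $\ep_j\to0$. Then $u^{\ep_j}_\theta\ge c$ in a fixed neighborhood $O$ of $0$. Because $l$ is odd, the closed line $\{te\}$ misses $(\frac12,0)$. So $a$ is bounded away from zero on its part outside $O$, and the contribution of that part to \eqref{line} stays bounded. The contribution of the part inside $O$ tends to $+\infty$ by Fatou's lemma, since $a(te)\le Ct^2$. This contradicts \eqref{line}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:counter}(iii)}]
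For fixed $\ep$, the map $\theta\mapsto u^\ep_\theta(0)$ is continuous, by stability and uniqueness. Hence, for each $k\in\N$, the sets
\[
\bigcup_{\ep<1/k}\{\theta:u^\ep_\theta(0)>2/3\}\qquad\text{and}\qquad\bigcup_{\ep<1/k}\{\theta:u^\ep_\theta(0)<1/3\}
\]
are open. Reduced fractions with even numerator are dense in $\R$, and so are those with odd numerator. By Lemma \ref{lem:rational}, all these sets are dense. By Baire's theorem, some $\theta$ belongs to all of them. For this $\theta$, the values $u^\ep_\theta(0)$ have no limit.
\end{proof}

\end{document}
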